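\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{quest}[thm]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Sm}{\mathfrak{S}_{m,n}}
\newcommand{\lm}{\mathcal{L}_m^1}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\per}{\operatorname{per}}

\title{Continuously Increasing Subsequences for All Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be a uniformly random word with $m$ copies of each of the letters $1,\ldots,n$. Let $L(\pi)$ be the length of its longest subsequence of the form $i(i+1)\cdots j$, and let $L^1(\pi)$ be the same quantity with $i=1$. Clifton, Deb, Huang, Spiro, and Yoo showed that $\lim_{n}\E[L^1(\pi)]=m+1-\frac1{m+2}+O(e^{-\beta m})$ for some $\beta>0$, and they estimated $\E[L(\pi)]$ for $n$ large in terms of $m$. We find the leading term of the first error, which shows that the optimal exponent is $\beta=1$, and we prove their two conjectures on the moments of $L^1(\pi)$. We then determine the distribution of $L(\pi)$, and its expectation up to an additive $o(1)$, with no assumption relating $m$ and $n$.
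\end{abstract}

\section{Introduction}
\subsection{Main Results}

Write $\Sm$ for the set of words in which each letter of $[n]:=\{1,\ldots,n\}$ occurs exactly $m$ times. Following Clifton, Deb, Huang, Spiro, and Yoo \cite{CDHSY}, we call a subsequence \textit{continuously increasing} if it has the form $i(i+1)\cdots j$. The greatest length of such a subsequence of $\pi$ starting with $i$ is denoted by $L^i_{m,n}(\pi)$, and $L_{m,n}(\pi):=\max_iL^i_{m,n}(\pi)$. For example, $\pi=23414132$ has $L^1_{2,4}(\pi)=2$ and $L_{2,4}(\pi)=3$. From now on $\pi$ is uniformly distributed on $\Sm$.

There are two main estimates in \cite{CDHSY}. The first is that
\begin{equation}\label{old1}
\lm:=\lim_{n\to\infty}\E[L^1_{m,n}(\pi)]=m+1-\frac1{m+2}+O(e^{-\beta m})
\end{equation}
for some $\beta>0$; the proof there gives any $\beta<1-\log 2$. The second is that, for $n$ sufficiently large in terms of $m$,
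\begin{equation}\label{old2}
\E[L_{m,n}(\pi)]=t+\Theta\left(1+\frac{t\log m}{\log t}\right),\qquad t=\Gamma^{-1}(n).
\end{equation}
We sharpen both, starting with \eqref{old1}.

Let $\Phi$ be the standard normal distribution function, regarded as an entire function. Among its zeroes in the upper half-plane there is a unique one, $\xi$, of least real part, and $\Rea\xi>0$ (Lemma~\ref{lem:G}). Numerically $\xi\approx1.916+2.816\,i$, see \cite{FCC}.

\begin{thm}\label{thm:one}
~
\begin{itemize}
\item[\textup{(a)}] As $m\to\infty$,
\[
\lm=m+1-\frac1{m+2}-\frac2m\Rea\left(e^{-m-\xi\sqrt m-(\xi^2+2)/3}\right)+O\left(m^{-3/2}e^{-m-\sqrt m\Rea\xi}\right).
\]
\item[\textup{(b)}] For every $r\ge1$ and all $n\ge2m$, the $r$th cumulant of $L^1_{m,n}(\pi)$ is $m+O_r(1)$.
\end{itemize}
\end{thm}

The argument of the complex exponential in (a) is unbounded and has increments tending to $0$. Hence the error in \eqref{old1} changes sign infinitely often, and \eqref{old1} is true exactly when $\beta\le1$. Part (b) settles Conjectures 4.1 and 4.2 of \cite{CDHSY}.

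\begin{cor}\label{cor:mom}
Let $r\ge2$, let $n\ge2m$, and put $X=L^1_{m,n}(\pi)$. Then
\[
\E[X^r]=m^r+\binom{r+1}2m^{r-1}+O_r(m^{r-2}),\qquad
\E[(X-\E X)^r]=c_rm^{\lfloor r/2\rfloor}+O_r(m^{\lfloor r/2\rfloor-1}),
\]
where $c_r=(r-1)!!$ for even $r$ and $c_r=\binom r3(r-4)!!$ for odd $r$. In particular, $(X-m)/\sqrt m$ tends in distribution to a standard normal variable as $m\to\infty$.
\end{cor}

We turn to $L_{m,n}(\pi)$. Let $p_\mu(j)=e^{-\mu}\mu^j/j!$, with $p_\mu(j)=0$ for $j<0$, and let $\bar p_\mu(j)=\sum_{i\ge j}p_\mu(i)$. Given $k\in[n]$, put $h=n-k+1$ and define the $h\times h$ matrix $K=K_{n,k}(\mu)$ by
\[
K_{ij}=p_\mu(k+j-i)\quad(j<h),\qquad K_{ih}=\bar p_\mu(k+h-i).
\]
Thus $K$ is a Toeplitz matrix apart from its last column. Set $D_{n,k}(\mu)=\det(I-K)$.

\begin{thm}\label{thm:two}
There are absolute constants $c,C>0$ such that for all $m,n\ge1$,
\[
\sum_{k=1}^n\left|\Pr[L_{m,n}(\pi)<k]-D_{n,k}\left(m+\frac mk\right)\right|\le\frac{C}{(m+\log n)^{c}}.
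\]
Consequently,
\[
\E[L_{m,n}(\pi)]=n-\sum_{k=1}^nD_{n,k}\left(m+\frac mk\right)+O\left((m+\log n)^{-c}\right).
\]
\end{thm}

The error tends to $0$ as soon as either parameter tends to infinity, even though the fluctuations of $L_{m,n}(\pi)$ can be of order $\sqrt m$. The determinants simplify according to the behavior of $(n-m)/\sqrt m$, and up to passing to subsequences the next two results cover every possibility. Here $\gamma$ is Euler's constant.

\begin{cor}\label{cor:gumbel}
Suppose $(n-m)/\sqrt m\to\infty$, where $m$ may be fixed or vary with $n$. Let $\kappa>m$ be the solution of $\Gamma(\kappa+1)=(n-m)e^{-m}m^\kappa$, and put
\[
b=\log(\kappa/m),\qquad\Psi(k)=\exp\left(-e^{1-m/\kappa-b(k-\kappa)}\right).
\]
Then the numbers $|\Pr[L_{m,n}(\pi)<k]-\Psi(k)|$, $k\ge1$, have supremum $o(1)$ and sum $o(1+1/b)$. In particular,
\[
\E[L_{m,n}(\pi)]=\kappa+\frac{\gamma+o(1)}{b}+O(1).
\]
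\end{cor}

If $m=o(\log n)$, then $b\to\infty$ by \eqref{stirling} below, so $L_{m,n}(\pi)$ is concentrated on two consecutive values. If $m/\log n\to\infty$, then $b\to0$ and the fluctuations are Gumbel. For fixed $m\ge2$, the equation $\log\Gamma(\kappa+1)-\log\Gamma(t)=\kappa\log m+O(1)$ gives $\kappa=t+(1+o(1))t\log m/\log t$. So the implicit constant in \eqref{old2} is asymptotically $1$, and $\kappa$ gives the expectation to within $O(1)$.

\begin{cor}\label{cor:window}
Suppose $(n-m)/\sqrt m\to x\in[-\infty,\infty)$ as $m\to\infty$. Then $\Pr[L_{m,n}(\pi)=n]\to1-\Phi(x)$. If $x$ is finite and $a<x$, then
\[
\Pr[L_{m,n}(\pi)<m+a\sqrt m]\to\sum_{r\ge0}\frac{(-1)^r}{r!}\int\det[\mathcal K(u_i,u_j)]_{i,j=1}^r\,d\nu(u_1)\cdots d\nu(u_r).
\]
Here $\nu$ is Lebesgue measure on $[0,x-a]$ plus a unit mass at $x-a$, and the kernel is $\mathcal K(u,v)=\Phi'(a+v-u)$ for $v<x-a$ and $\mathcal K(u,x-a)=1-\Phi(x-u)$.
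\end{cor}

\subsection{History and Related Work}

Horton and Kurn \cite{HK} counted the words of $\Sm$ that contain $12\cdots n$. The expectation of $L^1_{m,n}(\pi)$ arose in work of Diaconis, Graham, He, and Spiro \cite{DGHS} on card guessing with yes/no feedback. It is essentially the mean score of a player who names $1$ until correct, then $2$ until correct, and so on. Their conjecture that $\lm\sim m$ was confirmed by \eqref{old1}. Since then, Nie \cite{Nie} has shown that no strategy has mean score above $m+O(\sqrt m)$ when $n$ is large, and Gerin \cite{Ger} has answered the question in \cite{CDHSY} about ordinary increasing subsequences. We know of no earlier improvement of \eqref{old1} or \eqref{old2}, and of no earlier proof of the moment conjectures.

The proof of \eqref{old1} in \cite{CDHSY} writes $\lm$ as a sum over the zeroes of $E_m(x)=\sum_{k\le m}x^k/k!$ and applies a method of Conrey and Ghosh \cite{CG}. We instead recognize $L^1_{m,n}(\pi)$ as a truncated renewal count, which leads to the zeroes of $e^x-E_m(x)$. The idea of passing from the zeroes of $E_m$ to those of the tail appears in work of Y{\i}ld{\i}r{\i}m \cite{Yil}, and the role of the error function in such problems goes back to Newman and Rivlin \cite{NR}. Cumulants of renewal counts with a fixed step distribution were studied by Smith \cite{Smi}.

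For Theorem~\ref{thm:two} we encode the word by coalescing paths and use the switching argument of Karlin and McGregor \cite{KM}. Related determinants for coalescing particles were found by Warren \cite{War} and \'Sniady \cite{Sni}. Their particles are independent until they meet. Ours are not, since the number of copies of each letter is fixed, and most of our work goes into showing that this constraint only changes the rate of the particles from $m$ to $m+m/k$.

\subsection{Preliminaries}

The letters $c,C$ denote positive absolute constants which may change from line to line, and $(m)_s=m(m-1)\cdots(m-s+1)$. We use Chernoff's bound $\Pr[|Y-\mu|\ge t]\le2e^{-t^2/(2\mu+2t)}$ for a Poisson variable $Y$ of mean $\mu$.

Let $P_1,P_2,\ldots$ be independent random subsets of $[0,1]$. In the \textit{multiset model} each $P_\ell$ consists of $m$ independent uniform points. In the \textit{Poisson model} of rate $\mu$, whose probabilities we write as $\Pr_\mu$, each $P_\ell$ is a Poisson process of intensity $\mu$. For $\ell\le n$, write the letter $\ell$ at each point of $P_\ell$, and read the letters from left to right. We denote the statistics of this word by $L^i$ and $L$. In the multiset model the word is uniform on $\Sm$. Counting subsequences gives
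\begin{equation}\label{first}
\Pr[L\ge k]\le nm^k/k!,\qquad{\Pr}_\mu[L\ge k]\le n\mu^k/k!.
\end{equation}

A \textit{path} moves on the \textit{levels} $1,2,\ldots$ during the time interval $[0,1]$, by jumps of $+1$. The \textit{greedy path} from $i$ starts on level $i$, and whenever it is on level $\ell$ it jumps at the next point of $P_\ell$. If it makes $N_i$ jumps, then $L^i=\min(N_i,n-i+1)$. Two paths \textit{meet} if they are on the same level at the same time. Greedy paths that meet coincide from then on.

Given a family of $r$ paths, let $U_\ell$ be the total time they spend on level $\ell$, and let $s_\ell$ be the number of their jumps from level $\ell$. Define
\[
\omega=\prod_\ell(m)_{s_\ell}(1-U_\ell)^{m-s_\ell},\qquad\omega_\mu=\prod_\ell\mu^{s_\ell}e^{-\mu U_\ell},
\]
with $\omega=0$ if some $U_\ell\ge1$ or some $s_\ell>m$. As $s_\ell\le r$ and $\sum U_\ell=r$, we have
\begin{equation}\label{dom}
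\omega\le\prod_\ell m^{s_\ell}e^{-(m-s_\ell)U_\ell}\le e^{r^2}\omega_m.
\end{equation}

\begin{obs}\label{obs}
On families in which no two paths meet, the joint density of the jump times of the greedy paths from $r$ given levels is $\omega$ in the multiset model and $\omega_\mu$ in the Poisson model.
\end{obs}
\begin{proof}
The time intervals spent on level $\ell$ are disjoint and have total length $U_\ell$. The paths are the greedy ones if and only if each $P_\ell$ contains the $s_\ell$ jump times and has no other point in these intervals.
\end{proof}

In particular $\Pr_\mu[N_i=j]=p_\mu(j)$ and $\Pr[N_i=j]\le e\,p_m(j)$.

Finally, if the $j\ge1$ jump times of a path are chosen uniformly, then its holding times $u_0,\ldots,u_j$ are uniform on the simplex $\sum u_\ell=1$. Thus $\Pr[u_\ell>x]=(1-x)^j$ and $\E[\prod u_\ell^{a_\ell}]=j!\prod a_\ell!/(j+\sum a_\ell)!$. For $Q=\sum u_\ell^2$ this gives
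\begin{equation}\label{Q}
\E Q=\frac2{j+2},\qquad\operatorname{Var}Q=\frac{4j}{(j+2)^2(j+3)(j+4)}.
\end{equation}

\section{Proof of Theorem~\ref{thm:one}}
\subsection{Theorem~\ref{thm:one}(a): A Renewal Process}

We work in the multiset model and write $N=N_1$, so that $\lm=\E N$. Let $X_1,X_2,\ldots$ be independent with $\Pr[X_j>x]=(1-x)^m$ on $[0,1]$. As in Observation~\ref{obs}, the first $k$ holding times of the greedy path have density $\prod m(1-u_\ell)^{m-1}$ on the region $\sum u_\ell\le1$. Hence
\[
\Pr[N\ge k]=\Pr[X_1+\cdots+X_k\le1].
\]
We have $\E[e^{wX_1}]=1+wg(w)$, where
\begin{equation}\label{g}
g(w):=\int_0^1(1-x)^me^{wx}\,dx=\sum_{j\ge0}\frac{m!\,w^j}{(m+j+1)!}=\frac{m!\,(e^w-E_m(w))}{w^{m+1}}.
\end{equation}
The last expression shows that $g'(w)=1/w$ at every zero of $g$.

For $r\ge1$, the function $V(t)=\sum_{k\ge0}\binom{k+r-1}{r-1}\Pr[X_1+\cdots+X_k\le t]$ satisfies $V(1)=\E\binom{N+r}r$. For $\Rea w<0$ we have $\int_0^\infty e^{wt}V(t)\,dt=(-w)^{-r-1}g(w)^{-r}$. Since $V$ is monotone and continuous for $t>0$, Laplace inversion gives
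\begin{equation}\label{inv}
\E\binom{N+r}r=\frac1{2\pi i}\int_{\Rea w=-1}\frac{e^{-w}\,dw}{(-w)^{r+1}g(w)^r},
\end{equation}
where vertical integrals are principal values taken upwards. We will move this line to the right. To locate the poles, define
\[
G_m(z)=\sqrt m\,g(m+z\sqrt m),\qquad G(z)=\int_0^\infty e^{zt-t^2/2}\,dt=\frac{\Phi(z)}{\Phi'(z)}.
\]

\begin{lem}\label{lem:G}
~
\begin{itemize}
\item[\textup{(a)}] For each real $\eta$, both $G(z)$ and $G_m(z)$ equal $-1/z+O_\eta(|z|^{-2})$ on $\Rea z\le\eta$, uniformly in $m\ge4$.
\item[\textup{(b)}] Uniformly on compact sets, $G_m=G-G'''/(3\sqrt m)+O(1/m)$.
\item[\textup{(c)}] The function $G$ has no real zeroes and no zeroes with $\Rea z\le0$. It has exactly two zeroes $\xi,\bar\xi$ of least real part. Moreover $G'(\xi)=1$ and $G'''(\xi)=\xi^2+2$.
\end{itemize}
\end{lem}
\begin{proof}
We have $G_m(z)=\int_0^{\sqrt m}\phi(t)e^{zt}\,dt$, where $\phi(t)=(1-t/\sqrt m)^me^{t\sqrt m}\le e^{-t^2/2}$. Here $\phi(0)=1$ and $\phi'(0)=\phi(\sqrt m)=\phi'(\sqrt m)=0$. Also
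\[
|\phi''(t)|=|t^2-1|(1-t/\sqrt m)^{m-2}e^{t\sqrt m}\le(t^2+1)e^{t-t^2/4}.
\]
Two integrations by parts give (a) for $G_m$, and the same argument applies to $G$. For $t\le\sqrt m/2$ we have $\phi(t)=e^{-t^2/2}\bigl(1-t^3/(3\sqrt m)+O((t^4+t^6)/m)\bigr)$, and larger $t$ contribute an exponentially small amount. This gives (b).

Clearly $G>0$ on the real line. If $x\le0<y$, then $\Ima G(x+iy)=\int_0^\infty e^{xt-t^2/2}\sin(yt)\,dt>0$, because $e^{xt-t^2/2}$ is strictly decreasing. Together with conjugation symmetry, this excludes zeroes with $\Rea z\le0$. Some zero exists, as otherwise the function $G$, of finite order, would be the exponential of a polynomial, contrary to (a). By (a) each half-plane $\Rea z\le\eta$ contains only finitely many zeroes, so the least real part is attained.

For $z=x+iy$ with $x,y>0$ we have $\Ima G(-z)<0$, so
\[
\frac{\partial}{\partial y}\log|\Phi(-z)|=\Ima\frac1{G(-z)}>0.
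\]
A zero of $G$ satisfies $\Phi(-z)=1$. Hence each vertical line has at most one zero in the upper half-plane. The values of the derivatives follow from $G'=zG+1$.
\end{proof}

Let $M_r$ be the coefficient of $s^r$ in $e^sg(-s)^{-r}$.

\begin{lem}\label{lem:shift}
Fix $r\ge1$ and $\eta\ge0$ such that $G$ has no zero on $\Rea z=\eta$. For large $m$,
\[
\E\binom{N+r}r=M_r-\sum\operatorname{Res}\frac{e^{-w}}{(-w)^{r+1}g(w)^r}+O_{r,\eta}\left(e^{-m-\eta\sqrt m}\right),
\]
where the sum is over the zeroes of $g$ with $\Rea w<m+\eta\sqrt m$. Under the substitution $w=m+z\sqrt m$, these zeroes converge, with multiplicity, to the zeroes of $G$ with $\Rea z<\eta$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:G}(a), the zeroes of $G_m$ with $\Rea z\le\eta$ lie in a fixed disc, so the last assertion follows from Hurwitz's theorem. Parts (a) and (b) of that lemma show that $1/G_m(z)=-z+O_\eta(1)$ on the line $\Rea z=\eta$, and also for all large $z$ to its left. At the corresponding points, $1/g(w)=m-w+O_\eta(\sqrt m)$.

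For fixed $m$ the integrand of \eqref{inv} is therefore $O(1/|w|)$ as $|\Ima w|\to\infty$ in the strip $-1\le\Rea w\le m+\eta\sqrt m$, and we may move the contour to the right edge of this strip. The pole at $0$ contributes $M_r$. On the new line,
\[
g(w)^{-r}=(m-w)^r+O_{r,\eta}(\sqrt m\,|w|^{r-1}).
\]
The first term contributes $0$, as one sees by closing the contour to the right and using Jordan's lemma. The second contributes at most a constant times $e^{-m-\eta\sqrt m}\sqrt m\int|w|^{-2}|dw|=O(e^{-m-\eta\sqrt m})$.
\end{proof}

Take $r=1$, and take $\eta$ slightly larger than $\Rea\xi$, so that only $\xi$ and $\bar\xi$ lie in $\Rea z\le\eta$. By Lemma~\ref{lem:G}(b) and (c), the zero of $G_m$ near $\xi$ is $\xi+(\xi^2+2)/(3\sqrt m)+O(1/m)$. The corresponding zero of $g$ is
\[
w_1=m+\xi\sqrt m+\frac{\xi^2+2}3+O(m^{-1/2}).
\]
The residue there is $e^{-w_1}/(w_1^2g'(w_1))=e^{-w_1}/w_1$. By \eqref{g} we have $M_1=m+2-\frac1{m+2}$. Hence
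\[
\E N+1=m+2-\frac1{m+2}-2\Rea\frac{e^{-w_1}}{w_1}+O\left(e^{-m-\eta\sqrt m}\right),
\]
and inserting the expansion of $w_1$ proves Theorem~\ref{thm:one}(a).

\subsection{Theorem~\ref{thm:one}(b): Cumulants}

Lemma~\ref{lem:shift} with $\eta=0$ gives $\E\binom{N+r}r=M_r+O_r(e^{-m})$, and \eqref{g} shows that $M_r=O_r(m^r)$. As formal power series,
\[
\E[e^{t(N+1)}]=\sum_{r\ge0}\E\binom{N+r}rv^r,\qquad v=1-e^{-t}.
\]
Each cumulant is a fixed polynomial in finitely many of these coefficients. So, up to an error $O_r(m^re^{-m})$, the $r$th cumulant of $N+1$ is the coefficient of $t^r/r!$ in $\log\sum_jM_jv^j$.

Let $s(v)$ be the formal solution of $sg(-s)=v$. The Lagrange inversion formula states that
\[
\sum_{j\ge0}M_jv^j=e^{s(v)}\,\frac{vs'(v)}{s(v)}.
\]
With $s=(m+1)\sigma$, the equation for $s$ becomes
\[
v=\sum_{j\ge1}(-1)^{j-1}\frac{m!\,(m+1)^j}{(m+j)!}\,\sigma^j.
\]
The linear coefficient is $1$, and every coefficient differs by $O_j(1/m)$ from that of $\sigma/(1+\sigma)$. Coefficient by coefficient, we get $\sigma=v/(1-v)+O(1/m)=e^t-1+O(1/m)$ and $\log(vs'/s)=O(1)$. Therefore
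\[
\log\sum_jM_jv^j=(m+1)(e^t-1)+O(1)
\]
coefficientwise, and the $r$th cumulant of $N$ is $m+O_r(1)$.

For $n\ge2m$, the bound $\Pr[N=j]\le e\,p_m(j)$ shows that the $r$th moments of $N$ and $L^1=\min(N,n)$ differ by $O_r(e^{-cm})$. The same is then true of their cumulants, which proves Theorem~\ref{thm:one}(b).

\begin{proof}[Proof of Corollary~\ref{cor:mom}]
Let $\chi_j$ be the cumulants of $X$. We have shown that $\chi_1=m+1+O(1/m)$ and $\chi_j=m+O_j(1)$. The $r$th moment is the sum of $\prod_B\chi_{|B|}$ over all partitions of $[r]$ into blocks $B$. It thus equals $\chi_1^r+\binom r2\chi_1^{r-2}\chi_2+O_r(m^{r-2})$, which is the first claim. The $r$th central moment is the same sum restricted to partitions with no singleton. These have at most $\lfloor r/2\rfloor$ blocks, and exactly $c_r$ of them have that many. Normality follows by the method of moments.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}

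We first show that $D_{n,k}(\mu)$ is exactly $\Pr_\mu[L<k]$. We then compare the two models, treating $n\ge m^4$ and $n<m^4$ separately. We abbreviate $D_k=D_{n,k}$ and $\mu_k=m+m/k$, and we set $D_k=0$ for $k\le0$ and $D_k=1$ for $k>n$.

\subsection{The Determinant}

Fix $k\in[n]$ and recall that $h=n-k+1$. For $i\in[h]$ let $A_i$ be the event $L^i=k$. Thus $A_i=\{N_i=k\}$ for $i<h$, and $A_h=\{N_h\ge k\}$. Let $W$ be the number of these events that occur. Since $L^{i+1}\ge L^i-1$, the largest $i$ with $L^i\ge k$, if there is one, has $L^i=k$. So $L<k$ if and only if $W=0$.

Given starting levels $i_1,\ldots,i_r$, let $J(j_1,\ldots,j_r)$ be the integral of $\omega$ over all families in which the path from $i_a$ makes $j_a$ jumps. Here the paths may meet, and $J=0$ if some $j_a<0$. Define $J_\mu$ in the same way from $\omega_\mu$, so that $J_\mu=\prod_ap_\mu(j_a)$.

\begin{lem}\label{lem:KM}
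Let $i_1<\cdots<i_r$ and $v_1<\cdots<v_r$. In the multiset model, the probability that the greedy path from $i_a$ ends on level $v_a$ for every $a$ is
\[
\sum_{\sigma}\operatorname{sgn}(\sigma)\,J(v_{\sigma(1)}-i_1,\ldots,v_{\sigma(r)}-i_r),
\]
where $\sigma$ ranges over the permutations of $[r]$. The same holds in the Poisson model with $J_\mu$ in place of $J$.
\end{lem}
\begin{proof}
We may assume that all jump times are distinct. If some paths of a family meet, then exactly two are involved in the first meeting, and we exchange the remainders of these two. This involution reverses the sign of $\sigma$. It only reassigns jump times among the paths, so it preserves Lebesgue measure and every $s_\ell$ and $U_\ell$. Hence all such families cancel. The remaining ones have $\sigma$ equal to the identity, and Observation~\ref{obs} applies because greedy paths with distinct endpoints never meet.
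\end{proof}

Write $K_S$ for the principal submatrix of $K=K_{n,k}(\mu)$ indexed by $S\subseteq[h]$.

\begin{lem}\label{lem:det}
Let $\lambda=\tr K$.
\begin{itemize}
\item[\textup{(a)}] We have $\Pr_\mu[\bigcap_{i\in S}A_i]=\det K_S\le\prod_{i\in S}K_{ii}$ and $\Pr_\mu[L<k]=D_k(\mu)$. In particular $\E_\mu\binom Wr\le\lambda^r/r!$.
\item[\textup{(b)}] We have $0\le e^{-\lambda}-D_k(\mu)\le\frac12\tr K^2$.
\item[\textup{(c)}] We have $\sum_S\per K_S\le1/D_k(\mu)$, where $\per$ is the permanent.
\end{itemize}
\end{lem}
\begin{proof}
Consider the minor of $K$ with rows $i_1<\cdots<i_r$ and columns $j_1<\cdots<j_r$. By Lemma~\ref{lem:KM}, it is the probability that the greedy path from each $i_a$ ends on level $j_a+k$, except that when $j_r=h$ the last path may end on any level from $h+k$ on. This proves the formula for $\det K_S$, and the inequality follows by dropping the condition that the paths do not meet. Summing over $S$ gives $\E_\mu[(1-x)^W]=\det(I-xK)$, and $x=1$ completes (a).

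We have just seen that all minors of $K$ are nonnegative. Such a matrix has real nonnegative eigenvalues \cite{GK}. The eigenvalues $\beta_i$ of $K$ are less than $1$, since $\det(I-xK)\ge\Pr_\mu[W=0]>0$ for $0\le x\le1$. Now (b) follows from $0\le e^{-\beta_i}-(1-\beta_i)\le\beta_i^2/2$.

For (c), give each directed cycle on $[h]$ the product of the corresponding entries of $K$ as its weight. Then $\sum_S\per K_S$ is the total weight of all collections of disjoint cycles. This is at most the exponential of the total weight of all cycles, and hence at most $\exp(\sum_{r\ge1}\tr K^r/r)=1/\det(I-K)$.
\end{proof}

By (a), $D_k(\mu)$ is nondecreasing in $k$ and nonincreasing in $\mu$. The next lemma is a first comparison of the two models.

\begin{lem}\label{lem:sandwich}
We always have $\Pr[L<k]\le D_k(m)$. If $0<\Lambda\le m/2$ and $d=\lceil8\Lambda\rceil$, then $\Pr[L<k]$ and $D_k(m+\Lambda)$ are both at least $D_{k-d}(m)-2ne^{-\Lambda}$.
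\end{lem}
\begin{proof}
Fix all of the sets $P_1,\ldots,P_n$ except $P_\ell$. A continuously increasing subsequence uses the letter $\ell$ at most once. So either $L\ge k$ regardless of $P_\ell$, or there is a set $V\subseteq[0,1]$ such that $L<k$ exactly when $P_\ell\cap V=\emptyset$. If $V$ has measure $v$, this has probability $(1-v)^m$ for $m$ uniform points and $e^{-\mu v}$ for a Poisson process. Now
\[
e^{-(m+\Lambda)v}-e^{-\Lambda}\le(1-v)^m\le e^{-mv}.
\]
Indeed, the left side is negative if $v>\Lambda/m$, and otherwise $v\le1/2$ and we can use $\log(1-v)\ge-v-v^2$. Replacing the $n$ sets one at a time gives
\[
D_k(m+\Lambda)-ne^{-\Lambda}\le\Pr[L<k]\le D_k(m).
\]

Cutting $[0,1]$ at $m/(m+\Lambda)$ splits the Poisson word of rate $m+\Lambda$ into words of rates $m$ and $\Lambda$, and $L$ is subadditive under concatenation. By \eqref{first}, the second word has $L\ge d$ with probability at most $n(e\Lambda/d)^d\le ne^{-\Lambda}$. Hence $D_k(m+\Lambda)\ge D_{k-d}(m)-ne^{-\Lambda}$.
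\end{proof}

We also record two elementary bounds. For $m\le\mu\le\mu_k$,
\begin{equation}\label{tails}
p_\mu(k)\le e\,p_m(k),\qquad\text{and}\qquad\bar p_\mu(k)\le\frac{e\,p_m(k)}{1-m/k}\quad\text{if }k>m.
\end{equation}
The first follows from $(1+1/k)^k\le e$, and the second from $\mu/(j+1)\le m/k$ for $j\ge k$.

\subsection{The Case $n\ge m^4$}

The choice of the rate $\mu_k$ is explained by the following estimate.

\begin{lem}\label{lem:local}
For $k\ge m$, both $\Pr[N_1=k]$ and $p_{\mu_k}(k)$ equal $p_m(k)e^{1-m/k}(1+O(1/k))$.
\end{lem}
\begin{proof}
The claim for $p_{\mu_k}(k)=p_m(k)e^{-m/k}(1+1/k)^k$ is immediate. By Observation~\ref{obs},
\[
\frac{\Pr[N_1=k]}{p_m(k)}=\E\left[e^m(1-u_k)\prod_{\ell=0}^k(1-u_\ell)^{m-1}\right],
\]
where $(u_0,\ldots,u_k)$ is uniform on the simplex. Since $\E\log(1-u_\ell)=-1/k$, Jensen's inequality bounds this below by $e^{1-m/k}$. Since $\log(1-u)\le-u-u^2/2$, it is at most $\E[e^{1-Y}]$, where $Y=(m-1)Q/2\ge0$. By Taylor's theorem and \eqref{Q},
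\[
\E[e^{-Y}]\le e^{-\E Y}+\tfrac12\operatorname{Var}Y=e^{-m/k}+O(1/k).\qedhere
\]
\end{proof}

We use the following form of the Chen--Stein bound \cite[Theorem 1]{AGG}. Suppose that each event $A_i$ is independent of the family of all $A_j$ with $|j-i|>k$. Then the probability that none of them occurs differs from $\exp(-\sum\Pr[A_i])$ by at most
\[
\sum_{|i-j|\le k}\Pr[A_i]\Pr[A_j]+\sum_{0<|i-j|\le k}\Pr[A_i\cap A_j].
\]

\begin{proof}[Proof of Theorem~\ref{thm:two} when $n\ge m^4$]
We may assume that $n$ is large. Put $x_k=np_m(k)$, let $k_0$ be the largest integer with $x_{k_0}\ge n^{1/10}$, and let $k_1=\lceil15m+3\log n\rceil=O(n^{1/4})$. For $k\ge k_1$ we have $n(2m)^k/k!\le ne^{-k}\le n^{-2}$. Hence $k_0<k_1$, and by \eqref{first} the terms with $k\ge k_1$ contribute $O(1/n)$ to the sum in the theorem. For $k\le k_0$, Lemmas~\ref{lem:det}(b) and \ref{lem:sandwich} bound both $\Pr[L<k]$ and $D_k(\mu_k)$ by $D_{k_0}(m)\le\exp(-n^{1/10}/2)$. These terms also contribute $O(1/n)$.

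Since $p_m(m+\lceil\sqrt m\rceil)\ge c/\sqrt m$, we have $k_0\ge m+\sqrt m$. We also have $k_0\ge c\sqrt{\log n}$. This is clear if $m\ge\frac12\log n$, and otherwise it follows from $n^{1/10}>x_{k_0+1}\ge n^{1/2}/(k_0+1)!$. Therefore
\begin{equation}\label{k0}
k_0-m\ge c\sqrt{k_0}\ge c(m+\log n)^{1/4}.
\end{equation}

Now let $k_0<k<k_1$, so that $p_m(k)\le n^{-0.9}$. Consider either the multiset model or the Poisson model of rate $\mu_k$. By \eqref{tails}, the event $A_h$ has probability $O(kp_m(k))=O(n^{-0.65})$. For $i<h$, the event $A_i$ depends only on $P_i,\ldots,P_{i+k}$ and has probability $O(p_m(k))$. For $i<j<h$, the event $A_i\cap A_j$ forces two greedy paths not to meet, so it has probability $O(p_m(k)^2)$ by Observation~\ref{obs}, \eqref{dom} and \eqref{tails}. The Chen--Stein error for $A_1,\ldots,A_{h-1}$ is thus $O(nkp_m(k)^2)=O(n^{-0.55})$, and
\[
\Pr[L<k]=e^{-(n-k)\Pr[N_1=k]}+O(n^{-0.55}),\qquad D_k(\mu_k)=e^{-(n-k)p_{\mu_k}(k)}+O(n^{-0.55}).
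\]
These error terms sum to $O(n^{-0.3})$. By Lemma~\ref{lem:local}, the two exponents have order $x_k$ and differ by $O(x_k/k)$. So the two exponentials differ by $O(\min(x_k,1/x_k)/k_0)$. As $x_{k+1}\le(m/k_0)x_k$, we have $\sum_{k>k_0}\min(x_k,1/x_k)\le2/(1-m/k_0)$. The total contribution is $O(1/(k_0-m))$, and \eqref{k0} finishes the proof.
\end{proof}

\subsection{The Case $n<m^4$}

Here we may assume that $m$ is large. Call an integer $j$ \textit{typical} if $|j-m|\le m^{0.55}$. By Chernoff's bound,
\begin{equation}\label{atyp}
\sum_{j\text{ atypical}}p_\mu(j)\le e^{-m^{0.1}/3}\qquad\text{whenever }|\mu-m|\le2.
\end{equation}
There are more than $\sqrt m$ typical values of $k$, so we need an error well below $m^{-1/2}$ for most of them. The next lemma supplies this, because the terms of order $m^{-1/2}$ in the two models agree.

\begin{lem}\label{lem:key}
Let $1\le r\le\log m$, let $j_1,\ldots,j_r$ be typical, and let $|\mu-m-1|\le2m^{-0.45}$. For any starting levels,
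\[
|J(j_1,\ldots,j_r)-J_\mu(j_1,\ldots,j_r)|\le Ce^rm^{-0.8}\prod_ap_m(j_a).
\]
\end{lem}
\begin{proof}
Put $\Delta=\sum_a(j_a-m)/m$. We show that $J/J_m$ and $J_\mu/J_m$ both equal $1+\Delta+O(e^rm^{-0.8})$. For the second ratio, with $\theta=\mu-m$,
\[
J_\mu/J_m=\prod_ae^{-\theta}(1+\theta/m)^{j_a}=e^{\theta\Delta+O(r/m)}=1+\Delta+O(r^2m^{-0.9}).
\]

The first ratio is $\E[\omega/\omega_m]$, where the $r$ paths are independent and have uniformly chosen jump times. Let $u_{a,\ell}$ be the time that path $a$ spends on level $\ell$. Let $\mathcal G$ be the event that every $u_{a,\ell}$ is at most $m^{-0.98}$. It fails with probability at most $2rme^{-m^{0.02}/2}$, so by \eqref{dom} its complement contributes $O(1/m)$. On $\mathcal G$, the factor of $\omega/\omega_m$ belonging to a level with parameters $s,U$ has logarithm
\[
\log\frac{(m)_s}{m^s}+(m-s)\log(1-U)+mU=\frac{s-(mU-s)^2}{2m}+O(r^3m^{-1.94}).
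\]
At most $2rm$ levels are visited. Let $t_\ell$ be the number of paths that visit level $\ell$. It equals $s_\ell$ except on the at most $r$ levels where a path ends, and replacing $s_\ell$ by $t_\ell$ on one such level costs $O(r^2m^{-0.96})$. So on $\mathcal G$,
\[
\log(\omega/\omega_m)=Z+O(m^{-0.9}),\qquad Z:=\frac1{2m}\sum_\ell\left(t_\ell-(mU_\ell-t_\ell)^2\right).
\]
We always have $Z\le\sum t_\ell/(2m)\le r$. Consequently
\begin{equation}\label{JZ}
J/J_m=\E[e^Z]+O(e^rm^{-0.9})=1+\E Z+O\left(e^r\E[Z^2]+e^rm^{-0.9}\right).
\end{equation}

Put $y_{a,\ell}=mu_{a,\ell}-1$ for each level $\ell$ visited by path $a$, and put $Q_a=\sum_\ell u_{a,\ell}^2$. Expanding the square gives
\[
Z=\sum_aZ_a-\sum_{a<a'}Z_{aa'},\qquad Z_a=1-\frac{mQ_a}2,\qquad Z_{aa'}=\frac1m\sum_\ell y_{a,\ell}\,y_{a',\ell},
\]
where the last sum is over the levels visited by both paths. By \eqref{Q},
\[
\E Z_a=1-\frac m{j_a+2}=\frac{j_a-m}m+O(m^{-0.9}),\qquad\E[Z_a^2]=O(m^{-0.9}).
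\]
The moments of the uniform distribution on the simplex give $\E y_{a,\ell}=O(m^{-0.45})$ and $\E[y_{a,\ell}^2]=O(1)$. For $\ell\ne\ell'$ they give
\[
\E[y_{a,\ell}\,y_{a,\ell'}]=\left(\frac m{j_a+1}-1\right)^2-\frac{m^2}{(j_a+1)^2(j_a+2)}=O(m^{-0.9}).
\]
As different paths are independent, $\E Z_{aa'}=O(m^{-0.9})$ and $\E[Z_{aa'}^2]=O(m^{-1}+m^{-1.8})$. Hence $\E Z=\Delta+O(r^2m^{-0.9})$ and $\E[Z^2]=O(r^4m^{-0.9})$. Substituting into \eqref{JZ} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two} when $n<m^4$]
Let $\delta=10^{-7}$. We divide the values $k\in[n]$ into three classes.

First suppose that $k$ is atypical. If $k<m$, then $\Pr[L<k]$ and $D_k(\mu_k)$ are at most $D_k(m)\le\Pr_m[N_1<k]$. If $k>m$, then a union bound shows that they are within $en\bar p_m(k)$ and $n\bar p_{\mu_k}(k)$ of $1$, respectively. By \eqref{atyp}, these $k$ contribute $O(1/m)$ in total.

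Next suppose that $k$ is typical and $D_k(m)<m^{-\delta}$. Apply Lemma~\ref{lem:sandwich} with $\Lambda=6\log m$. Since $m\le\mu_k\le m+\Lambda$, we get
\[
|\Pr[L<k]-D_k(\mu_k)|\le D_k(m)-D_{k-d}(m)+2m^{-2}.
\]
These $k$ form an interval, so the sum over them telescopes and is at most $dm^{-\delta}+O(1/m)=O(m^{-\delta}\log m)$.

Finally suppose that $k$ is typical and $D_k(m)\ge m^{-\delta}$. Put $\mu=\mu_k$, which satisfies the hypothesis of Lemma~\ref{lem:key}, and put $R=\lfloor0.1\log m\rfloor$. For $1\le r\le R$ let $a_r=\E\binom Wr$ and $a_r'=\E_\mu\binom Wr$. Lemma~\ref{lem:KM} expresses $a_r$ as a signed sum of terms $J(j_1,\ldots,j_r)$. The terms are indexed by a set $S\subseteq[h]$ of size $r$, a permutation $\sigma$, and, if $h\in S$, the level $v_r\ge h+k$. The same signed sum with $J_\mu$ in place of $J$ is $a_r'$. The sum with $J_m$ and without signs is
\[
\sum_{|S|=r}\per K_{n,k}(m)_S\le1/D_k(m)\le m^\delta,
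\]
by Lemma~\ref{lem:det}(c). So by Lemma~\ref{lem:key}, the terms in which every $j_a$ is typical contribute $O(e^rm^{-0.8+\delta})$ to $|a_r-a_r'|$. For a given $S$, distinct terms have distinct tuples $(j_1,\ldots,j_r)$. By \eqref{dom} and \eqref{atyp}, the other terms therefore contribute at most $n^rr(e^{r^2}+1)e^{-m^{0.1}/3}\le1/m$. Hence
\[
\sum_{r=1}^R|a_r-a_r'|=O(m^{-0.7+\delta}).
\]

By Lemma~\ref{lem:det}(b) we have $\tr K_{n,k}(m)\le\delta\log m$, and so $\lambda:=\tr K_{n,k}(\mu)\le e\delta\log m+1$ by \eqref{tails}. Our choice of $\delta$ gives $a_R'\le(e\lambda/R)^R\le e^{-10R}=O(1/m)$. The Bonferroni inequalities for the event $W=0$ in the two models now yield
\[
|\Pr[L<k]-D_k(\mu)|\le\sum_{r=1}^{R-1}|a_r-a_r'|+a_R+a_R'=O(m^{-0.7+\delta}).
\]
There are $O(m^{0.55})$ such $k$, so they contribute $O(m^{-0.15+\delta})$.

The three classes together contribute $O(m^{-\delta/2})$. This proves the theorem, since $m+\log n=O(m)$.
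\end{proof}

\section{Proof of Corollaries~\ref{cor:gumbel} and \ref{cor:window}}

By Theorem~\ref{thm:two}, it is enough to prove both results with $D_k(\mu_k)$ in place of $\Pr[L<k]$.

\begin{proof}[Proof of Corollary~\ref{cor:gumbel}]
Let $T=(n-m)/\sqrt m$ and $f(x)=(n-m)e^{-m}m^x/\Gamma(x+1)$. The standard bounds on $\Gamma'/\Gamma$ give
\begin{equation}\label{logder}
\log(x/m)<-(\log f)'(x)<\log((x+1)/m).
\end{equation}
Since $f(m)\ge cT$, there is a unique $\kappa>m$ with $f(\kappa)=1$. By Stirling's formula,
\begin{equation}\label{stirling}
\kappa\log(\kappa/m)-\kappa+m=\log T-\tfrac12\log(\kappa/m)+O(1).
\end{equation}
Put $y=(\kappa-m)/\sqrt m$. The left side of \eqref{stirling} lies between $c\min(y,y^2)$ and $y^2$, and $\kappa/m\le1+y$. Hence $y\to\infty$ and $y=O(\log T)$. Writing $B=1+1/b$ and using $b\ge1-m/\kappa$, we conclude that
\begin{equation}\label{scales}
\sqrt\kappa=o(\kappa-m),\qquad\kappa-m=o(n-m),\qquad B\le\frac{2\kappa}{\kappa-m}=o(\sqrt\kappa).
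\end{equation}
Fix a large constant $A$. Let $K=K_{n,k}(\mu_k)$ and $\lambda=\tr K$.

Suppose first that $|k-\kappa|\le AB$. Then $\log f(k)=-b(k-\kappa)+o(1)$ by \eqref{logder} and \eqref{scales}, and $K_{hh}=o(1)$ by Chebyshev's inequality. With Lemma~\ref{lem:local} this gives
\[
\lambda=(n-k)p_{\mu_k}(k)+K_{hh}=(1+o(1))e^{1-m/\kappa-b(k-\kappa)}+o(1),
\]
so $e^{-\lambda}=\Psi(k)+o(1)$. Next, we have
\[
\sum_jp_\mu(k+j)p_\mu(k-j)=p_{2\mu}(2k)\le C\sqrt k\,p_\mu(k)^2.
\]
Also $K_{ih}\le K_{hh}$ and $\sum_iK_{hi}\le1$. Therefore
\[
\tr K^2\le C\lambda^2\frac{\sqrt k}{n-k}+2K_{hh}=o(1+\lambda^2).
\]
By Lemma~\ref{lem:det}(b), $|D_k(\mu_k)-e^{-\lambda}|\le\min(e^{-\lambda},o(1+\lambda^2))=o(1)$. So $D_k(\mu_k)=\Psi(k)+o(1)$ uniformly in this range, which contains $O(AB)$ values of $k$.

For $\kappa\le k\le n$, the bounds \eqref{tails}, \eqref{logder} and \eqref{scales} give
\[
1-D_k(\mu_k)\le\lambda\le Cf(k)\le Ce^{-b(k-\kappa)}.
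\]
Let $k'=\lceil(m+\kappa)/2\rceil$. For $k'\le k\le\kappa$, concavity of the logarithm and \eqref{logder} give $\log f(k)\ge b(\kappa-k)/2$, so
\[
D_k(\mu_k)\le D_k(m)\le e^{-f(k)/2}\le2e^{-b(\kappa-k)/2}.
\]
In particular $D_{k'}(m)\le2e^{-z/8}$, where $z=b(\kappa-m)\ge(\kappa-m)^2/\kappa\to\infty$. For $k<k'$, the quantity $D_k(\mu_k)$ is at most both $D_{k'}(m)$ and $\Pr_m[N_1<k]$, and hence at most their geometric mean. By Chernoff's bound,
\[
\sum_{k<k'}D_k(\mu_k)\le C(\kappa-m)e^{-z/16}=Cze^{-z/16}/b=o(B).
\]
Directly from its definition, $\Psi(k)\le e^{-b(\kappa-k)}$ for $k\le\kappa$, and $1-\Psi(k)\le e^{1-b(k-\kappa)}$ for $k\ge\kappa$. So over the range $|k-\kappa|>AB$, the numbers $|D_k(\mu_k)-\Psi(k)|$ have supremum $O(e^{-A/2})+o(1)$ and sum $O(Be^{-A/2})+o(B)$. Letting $A\to\infty$ proves the first assertion.

Finally, $\Psi$ is the distribution function of $X=\kappa+(1-m/\kappa+Y)/b$, where $Y$ is a standard Gumbel variable, of mean $\gamma$. Since $0\le1-m/\kappa\le b$ and $b\kappa\to\infty$, we get
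\[
\sum_{k\ge1}(1-\Psi(k))=\E\max(\lfloor X\rfloor,0)=\kappa+\frac{\gamma+o(1)}b+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:window}]
We have $1-D_n(\mu_n)=\bar p_{\mu_n}(n)$, which tends to $1-\Phi(x)$ by the central limit theorem. Now let $k=\lceil m+a\sqrt m\rceil$, so that $h/\sqrt m\to x-a$ and $\mu_k=m+O(1)$. By Stirling's formula and the central limit theorem, uniformly for $i\le h$ and $j<h$,
\[
\sqrt m\,K_{ij}=\Phi'\left(a+\frac{j-i}{\sqrt m}\right)+o(1),\qquad K_{ih}=1-\Phi\left(x-\frac i{\sqrt m}\right)+o(1).
\]
For each $r$, the sum $\sum_{|S|=r}\det K_S$ is thus a Riemann sum converging to $\frac1{r!}\int\det[\mathcal K(u_i,u_j)]\,d\nu^r$, with the index $h$ producing the atom of $\nu$. This sum lies in $[0,\lambda^r/r!]$ by Lemma~\ref{lem:det}(a), and $\lambda=\tr K$ is bounded. The result follows by dominated convergence.
\end{proof}

\section{Concluding Remarks}

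Theorem~\ref{thm:one} concerns large $n$, but Lemma~\ref{lem:key} also determines $\E[L^1_{m,n}(\pi)]$ for every $n$. Taking $r=1$ gives $|\Pr[N_1=j]-p_{m+1}(j)|\le Cm^{-0.8}p_m(j)$ for typical $j$, and the atypical $j$ are negligible by \eqref{dom} and Chernoff's bound. Since $|\min(j,n)-\min(m,n)|\le|j-m|$, it follows that
\[
\E[L^1_{m,n}(\pi)]=\E[\min(Y,n)]+O(m^{-0.3})
\]
uniformly in $n$, where $Y$ is Poisson with mean $m+1$.

We have not found the best exponent $c$ in Theorem~\ref{thm:two}, and the value given by our proof is very small. The main loss comes from the lower tail when $n<m^4$, where we used only Lemma~\ref{lem:sandwich}.

\begin{quest}
Does Theorem~\ref{thm:two} hold for every $c<1/2$?
\end{quest}

\begin{thebibliography}{CDHSY21}

\bibitem[AGG89]{AGG} R. Arratia, L. Goldstein, and L. Gordon. Two moments suffice for Poisson approximations: the Chen--Stein method. \textit{Ann. Probab.} 17 (1989), 9--25.

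\bibitem[CDHSY21]{CDHSY} A. Clifton, B. Deb, Y. Huang, S. Spiro, and S. Yoo. Continuously increasing subsequences of random multiset permutations. arXiv:2110.10315, 2021.

\bibitem[CG88]{CG} J. B. Conrey and A. Ghosh. On the zeros of the Taylor polynomials associated with the exponential function. \textit{Amer. Math. Monthly} 95 (1988), 528--533.

\bibitem[DGHS20]{DGHS} P. Diaconis, R. Graham, X. He, and S. Spiro. Card guessing with partial feedback. arXiv:2010.05059, 2020.

\bibitem[FCC73]{FCC} H. E. Fettis, J. C. Caslin, and K. R. Cramer. Complex zeros of the error function and of the complementary error function. \textit{Math. Comp.} 27 (1973), 401--407.

\bibitem[GK02]{GK} F. R. Gantmacher and M. G. Krein. \textit{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}. AMS Chelsea, 2002.

\bibitem[Ger23]{Ger} L. Gerin. The Ulam--Hammersley problem for multiset permutations. arXiv:2301.02557, 2023.

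\bibitem[HK81]{HK} J. D. Horton and A. Kurn. Counting sequences with complete increasing subsequences. \textit{Congr. Numer.} 33 (1981), 75--80.

\bibitem[KM59]{KM} S. Karlin and J. McGregor. Coincidence probabilities. \textit{Pacific J. Math.} 9 (1959), 1141--1164.

\bibitem[NR72]{NR} D. J. Newman and T. J. Rivlin. The zeros of the partial sums of the exponential function. \textit{J. Approx. Theory} 5 (1972), 405--412.

\bibitem[Nie22]{Nie} Z. Nie. The number of correct guesses with partial feedback. arXiv:2212.08113, 2022.

\bibitem[Smi59]{Smi} W. L. Smith. On the cumulants of renewal processes. \textit{Biometrika} 46 (1959), 1--29.

\bibitem[\'Sni26]{Sni} P. \'Sniady. Coalescing random walks via the coalescence determinant. arXiv:2602.20043, 2026.

\bibitem[War07]{War} J. Warren. Dyson's Brownian motions, intertwining and interlacing. \textit{Electron. J. Probab.} 12 (2007), 573--590.

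\bibitem[Y{\i}l94]{Yil} C. Y. Y{\i}ld{\i}r{\i}m. On the tails of the exponential series. \textit{Canad. Math. Bull.} 37 (1994).

\end{thebibliography}

\end{document}
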